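# The degrees and heights of totally $T$-adic functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Faber and Petsche proved that a nonconstant totally $T$-adic function over $\mathbb F_q(T)$ has height at least $1/(q+1)$, and asked whether equality holds infinitely often. For $q\ge3$ we show that their inequality is the only constraint: a totally $T$-adic function of degree $d$ and height $n/d$ exists if and only if $d\le(q+1)n$. In particular the minimum height is attained in every gonality, and the limit inferior of the height is exactly $1/(q+1)$. For $q=2$ we show that exactly six functions have height $1/3$, that every other nonconstant one has height at least $2/5$, and that the limit inferior lies in $[16/39,\,5/12]$.

## 1. Introduction

Let $k=\mathbb F_q$. Let $\alpha$ be algebraic over $k(T)$ and nonconstant, that is, not algebraic over $k$. Its *bidegree* is the pair
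$$(d,n)=\big([k(T,\alpha):k(T)],\ [k(T,\alpha):k(\alpha)]\big),$$
and its height is $h(\alpha)=n/d$. Constants have height $0$.

An algebraic function is *totally $T$-adic* if its minimal polynomial over $k(T)$ splits over $k((T))$. For a nonempty set $S\subseteq\mathbb P^1(k)$, let $\mathcal T_q(S)$ be the set of totally $T$-adic functions all of whose conjugates reduce modulo $T$ to points of $S$. Throughout, $s=\#S$. The choices $S=\mathbb P^1(k)$, $k$, $k^\times$ give the field $\mathcal T_q$ of totally $T$-adic functions, the ring $\mathcal R_q$ of totally $T$-adic integers, and its unit group $\mathcal R_q^\times$.

### Previous results

Faber and Petsche [FP] showed that the least positive heights in $\mathcal T_q$, $\mathcal R_q$, $\mathcal R_q^\times$ are $1/(q+1)$, $1/q$, $1/(q-1)$. They also proved
$$\frac1{q+1}\le\liminf_{\mathcal T_q}h\le\frac1{q-1},\qquad
\frac1q\le\liminf_{\mathcal R_q}h\le\frac1{q-1},\qquad
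\frac1{q-1}\le\liminf_{\mathcal R_q^\times}h\le\frac1{q-2},$$
where the last upper bound is replaced by $2$ if $q=2$.

If $\alpha\in\mathcal T_q$ has bidegree $((q+1)n,n)$, then the curve with function field $k(T,\alpha)$ has gonality $n$ [FP, Theorem B]. Faber and Petsche constructed such $\alpha$ when $n\mid q-1$, when $n=2<q$, and when $n=q=3$. They showed by computer that none exists for $q=2$ and $n=2,3,4$. They asked three questions:

1. Are there infinitely many $\alpha\in\mathcal T_q$ of height $1/(q+1)$?
2. Which gonalities occur for such $\alpha$?
3. What is $\liminf_{\mathcal T_q}h$, and is it $1/(q+1)$?

To my knowledge these results have not been improved, and the questions have remained open for every $q$. Vermeulen [V] constructed, for odd $q$, curves of any gonality $n\ge2$ and any large genus with $n(q+1)$ rational points. The questions above require in addition a function whose divisor of zeros is the sum of these points.

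### New results

**Theorem 1.** *Let $q\ge3$ and $d,n\ge1$. Then $\mathcal T_q(S)$ contains an element of bidegree $(d,n)$ if and only if $d\le sn$.*

Applying this to all multiples of a pair $(d,n)$ gives the following.

**Corollary 2.** *Let $q\ge3$. The positive heights in $\mathcal T_q(S)$ are exactly the rational numbers $\ge1/s$, and each is attained infinitely often. In particular*
$$\liminf_{\mathcal T_q}h=\frac1{q+1},\qquad \liminf_{\mathcal R_q}h=\frac1q,\qquad \liminf_{\mathcal R_q^\times}h=\frac1{q-1},$$
*and $\mathcal T_q$ contains elements of height $1/(q+1)$ of every gonality $n\ge1$.*

**Theorem 3.** *Let $q=2$.*

*(a) Exactly $2s$ elements of $\mathcal T_2(S)$ have height $1/s$, and they have bidegree $(s,1)$. Every other nonconstant element has height at least $6/(5s)$.*

*(b) There is a constant $\lambda$, independent of $S$, such that*
$$\liminf_{\mathcal T_2(S)}h=\frac\lambda s\qquad\text{and}\qquad\frac{16}{13}\le\lambda\le\frac54 .$$
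*In particular $16/39\le\liminf_{\mathcal T_2}h\le5/12$.*

This answers the first two questions for every $q$, and the third for every $q\ge3$. For $q=2$ it shows that the limit inferior exceeds the minimum, and replaces the interval $[1/3,1]$ by one of length $1/156$. We do not determine $\lambda$ exactly.

### Methods and credit

The main idea is to exchange the two variables and construct $1/T$ as an algebraic function of $\alpha$ (§2). In §3 we treat the case $d=(q+1)n$ by iterating a quadratic polynomial. Iteration was used to produce small heights in [S], [PS] and [FP].

In §4 we treat the other bidegrees by matching local polynomials one coefficient at a time. This is the method of Rumely's Fekete–Szegő theorem with splitting conditions [R]. That theorem uses large, suitably divisible degrees, so we need a new local result valid in every degree. Its bookkeeping resembles that of Bhargava's $P$-orderings [B].

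The lower bounds in §5 use Smyth's auxiliary functions [S], recently applied to totally $2$-adic integers by Pottmeyer [P]. We combine them with an energy inequality of the kind in [BZ] and [FiP]. Such a combination was used for the trace problem in [OSS].

No computer calculation is needed.

## 2. Exchanging the variables

A totally $T$-adic function is separable over $k(T)$ [FP, §2.2]. Thus a nonconstant $\alpha$ lies in $\mathcal T_q(S)$ if and only if the place $T=0$ splits completely in $k(T,\alpha)$ and $\alpha$ takes a value in $S$ at each place above it.

The necessity of $d\le sn$ is the argument of [FP]. There are $d$ places above $T=0$, and $\alpha$ takes each value at no more than $n$ places.

For $u\in\mathbb P^1(k)$, put $\pi_u=x-u$ if $u\neq\infty$, and $\pi_\infty=1/x$. Let $K_u=k((\pi_u))$, with valuation $v_u$ and valuation ring $O_u$. Call a monic polynomial in $K_u[Y]$ *$m$-adapted* if it is the product of a monic polynomial in $O_u[Y]$ and $m$ distinct factors $Y-b$ with $b\in K_u$ and $v_u(b)=-1$.

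**Lemma 4.** *Let $F\in k(x)[Y]$ be monic and irreducible of degree $n$, with coefficients having no poles outside $\mathbb P^1(k)$. Suppose that $F$ is $m_u$-adapted at each $u\in\mathbb P^1(k)$, that $m_u=0$ for $u\notin S$, and that $d=\sum_u m_u>0$. Then $\mathcal T_q(S)$ contains an element of bidegree $(d,n)$.*

*Proof.* Let $L=k(x)[Y]/(F)$. The poles of $Y$ in $L$ lie above $\mathbb P^1(k)$. The places above $u$ correspond to the irreducible factors of $F$ over $K_u$. Hence $Y$ has exactly $m_u$ poles above $u$, each simple and of degree one.

Put $T=1/Y$. Its divisor of zeros is a sum of $d$ distinct places of degree one. So $[L:k(T)]=d$, and $T=0$ splits completely in $L=k(T,x)$. At each of these places $x$ takes a value in $S$. Since $[L:k(x)]=n$, we may take $\alpha=x$. ∎

## 3. Proof of Theorem 1 when $d=(q+1)n$

Here $q\ge3$ and $S=\mathbb P^1(k)$. Choose an irreducible $\ell\in k[x]$ of degree $q+1$ and put
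$$X=\frac{\ell(x)}{x^q-x}.$$
This function has a simple pole at every $u\in\mathbb P^1(k)$, no other pole, and a simple zero at $\ell$. Each $K_u$ is therefore identified with $K=k((1/X))$. In this section $O=k[[1/X]]$, and the absolute value is normalized by $|X|=q$.

Call a monic $G\in K[Y]$ *good* if its roots are distinct, lie in $K$, and have absolute value $q$. By Lemma 4, with every $m_u=n$, it suffices to find a good $G\in k[X][Y]$ of degree $n$ that is irreducible over $k(x)$. For $n=1$, take $Y-X$.

For good $G$ of degree at least $2$, define
$$\mu(G)=\min_{a\ne b}|G'(a)|\,|a-b|,$$
where $a,b$ run over the roots of $G$.

**Lemma 5.** *If $G$ is good of degree at least $2$ and $c\in K$ satisfies $0<|c|<\mu(G)$, then $G+c$ is good.*

*Proof.* Let $a$ be a root of $G$ and put $t=c/G'(a)$. Then $|t|<|a-b|\le q$ for all other roots $b$. The polynomial
$$\frac{G(a+tz)+c}{c}=1+z\prod_{b\ne a}\Big(1+\frac{tz}{a-b}\Big)$$
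lies in $O[z]$ and reduces to $1+z$. By Hensel's lemma, $G+c$ has a root in $a+tO$. These discs are pairwise disjoint as $a$ varies, and their elements have absolute value $q$. ∎

Fix $\theta\in k\setminus\{0,1\}$ and put
$$\phi(Y)=(Y-X)(Y-\theta X),\qquad D_1=X+O,\qquad D_2=\theta X+O.$$
The two discs are at distance $q$ from each other and from $0$. We have
$$\phi(X+z)=Xz\,(1-\theta+z/X),\qquad \phi(\theta X+z)=Xz\,(\theta-1+z/X).$$
Hence $\phi$ maps each $D_i$ bijectively onto $XO$, multiplying all distances by $q$. In particular $|\phi'|=q$ on $D_i$.

**Lemma 6.** *If $G$ is good of degree $m\ge2$, then $G\circ\phi$ and $(Y-X)(G\circ\phi)$ are good, and both satisfy $\mu\ge\min(\mu(G),q^2)$.*

*Proof.* Each root of $G$ has one preimage in each $D_i$, so $G\circ\phi$ is good. In passing from a root to a preimage, the absolute value of the derivative is multiplied by $q$, and the distance to the nearest other root is divided by $q$. So $\mu(G\circ\phi)=\mu(G)$.

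Since $\phi(X)=0$, each root of $G\circ\phi$ is at distance $1$ or $q$ from $X$. It is at distance at most $1$ from its nearest neighbour. Multiplying by $Y-X$ therefore decreases neither quantity at these roots. The new root $X$ is at distance at least $1$ from the others, and the derivative there is $G(0)$, of absolute value $q^m\geq q^2$. ∎

Call $n\ge2$ *reachable* if there is a good $G\in k[X][Y]$ of degree $n$ with $G\equiv Y^n\pmod X$ and $\mu(G)\ge q^2$.

For such $G$, both $G$ and $G+X$ are good, by Lemma 5. At least one of them is Eisenstein at $X$, hence at $\ell$, and so is irreducible over $k(x)$. This settles every reachable $n$.

Since $\phi\equiv Y^2\pmod X$, Lemma 6 shows that if $m$ is reachable, then so are $2m$ and $2m+1$. The polynomial $\phi$ itself shows that $2$ is reachable.

**The case $q\ge4$.** Take distinct $c_1,c_2,c_3\in k^\times$. The polynomial $\prod(Y-c_iX)$ shows that $3$ is reachable. Hence every $n\ge2$ is reachable.

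**The case $q=3$.** Now $\phi=Y^2-X^2$. Put $\psi=Y^3-X^2Y$. The polynomial $\psi\circ\phi$ has three roots in each $D_i$, at mutual distance $1$. So it is good with $\mu=q^3$, and $6$ is reachable.

For $c\in k$ we have $\psi(cX+z)=z^3-X^2z$. Thus $\psi\cdot(\psi^2-X^4)$ has three roots in each disc $cX+O$, at mutual distance $1$. Let $\Omega$ be the preimage under $\phi$ of these nine roots. It has nine points in each $D_i$. Within $D_i$, each is at distance $q^{-1}$ from two others and at distance $1$ from the remaining six.

Let $H=(Y-X)(\psi^2-X^4)$, and note that $H(0)\ne0$. Each of
$$H\circ\phi,\qquad (Y-X)(H\circ\phi)$$
has distinct roots, all in $\Omega$, with at least seven in each $D_i$. So each is good with $\mu\ge q^{7}q^{-2}q^{-1}=q^4$. Hence $14$ and $15$ are reachable.

Every $n\geq2$ other than $3$ and $7$ has a binary expansion beginning with $10$, $110$, $1110$ or $1111$, and so is reachable. For the two remaining values, put
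$$G_3=(Y-X)(\phi-X),\qquad G_7=(Y-X)(G_3\circ\phi)=(Y-X)(\phi-X)(\phi\circ\phi-X).$$
The polynomial $G_3$ has two roots in $D_1$, at distance $1$, and one root in $D_2$. So it is good with $\mu(G_3)=q$. By Lemmas 5 and 6, both $G_3-1$ and $G_7-1$ are good.

Neither has a root in $k(X)$. Indeed, such a root $a$ would lie in $k[X]$ and make each displayed factor a nonzero constant. The first two factors force $a=X-1$ and $\phi(a)=X+1$. But then $G_3(a)=-1\ne1$, and $\phi(\phi(a))-X=X+1$ is not constant.

So $G_3-1$ is irreducible over $k(X)$. The same holds for $G_7-1$, because its reduction modulo $X$ is $Y^7-1$, the product of a linear factor and an irreducible sextic over $\mathbb F_3$. Finally, $[k(x):k(X)]=4$ is prime to $3$ and $7$, so both polynomials remain irreducible over $k(x)$. ∎

## 4. Proof of Theorem 1 when $d<(q+1)n$

### 4.1. Cells

In §§4.1–4.2, $O=k[[\pi]]$. We identify $y^n+g_1y^{n-1}+\dots+g_n\in O[y]$ with $(g_1,\dots,g_n)\in O^n$, and use the maximum norm.

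A *type* is a nondecreasing sequence $e=(e_1,\dots,e_n)$ of nonnegative integers, possibly empty. A *cell of type $e$* is a set $C_n\subseteq O^n$ obtained from a one-point set $C_0$ by
$$C_i=\{(g,g_i):\ g\in C_{i-1},\ g_i\in\varphi_i(g)+\pi^{e_i}O\},$$
where each $\varphi_i:C_{i-1}\to O$ is $1$-Lipschitz. So to land in a cell one chooses the coefficients in order, and needs to control the $i$th only modulo $\pi^{e_i}$.

If $e\le e'$ coordinatewise, a cell of type $e$ contains a cell of type $e'$. Write
$$e^+=(e_1+1,\ e_2+2,\ \dots,\ e_n+n).$$
The *merge* of several types is the nondecreasing rearrangement of their concatenation. Merging preserves coordinatewise inequalities.

**Lemma 7.** *For each $c\in k$, let $C^c$ be a cell of type $e^c$, of length $n_c\ge0$. Then the set of products*
$$\prod_{c\in k}\pi^{n_c}\,G_c\Big(\frac{y-c}{\pi}\Big),\qquad G_c\in C^c,$$
*contains a cell whose type is the merge of the $(e^c)^+$.*

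*Proof.* Fix $c$. Let $\varphi^c_j$ be the functions defining $C^c$, and let $G_c=(g_j)\in C^c$. Put
$$b_j=\pi^jg_j,\qquad t_{c,j}=\pi^j\big(g_j-\varphi^c_j(g_1,\dots,g_{j-1})\big).$$
The factor belonging to $c$ is $(y-c)^{n_c}+\sum_jb_j(y-c)^{n_c-j}$, which is congruent to $(y-c)^{n_c}$ modulo $\pi$. The coordinates $t_{c,j}$ identify $C^c$ with $\prod_j\pi^{e^c_j+j}O$. Writing $\Delta$ for the difference between the values at two points, we have
$$|\Delta b_j-\Delta t_{c,j}|\le|\pi|^j\max_{i<j}|\Delta g_i|\le|\pi|\,\|\Delta b\|.$$
In particular $\|\Delta b\|=\max_j|\Delta t_{c,j}|$.

Let $\Psi(t)$ be the product in the statement, as a function of all the $t_{c,j}$. Put $A=\prod_c(y-c)^{n_c}$ and $n=\sum n_c$. It follows that
$$\Delta\Psi=\sum_{c,j}\Delta t_{c,j}\,\frac{A}{(y-c)^j}+E,\qquad\|E\|\le|\pi|\,\|\Delta t\|.\tag{1}$$

Order the pairs $(c,j)$ so that the numbers $e^c_j+j$ form a nondecreasing sequence $e_1,\dots,e_n$, and rename the coordinates $t_1,\dots,t_n$. Put $U_i=\prod_{j\le i}\pi^{e_j}O$. Let $\Psi_i:U_i\to O^i$ send $(t_1,\dots,t_i)$ to the coefficients of $y^{n-1},\dots,y^{n-i}$ in $\Psi(t_1,\dots,t_i,0,\dots,0)$.

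We claim that $\Psi_i$ preserves distances. For fixed $c$, the numbers $e^c_j+j$ increase strictly with $j$. So the first $i$ pairs form a set $\{(c,j):j\le i_c\}$ with $\sum i_c=i$. A nontrivial $k$-linear combination of the corresponding polynomials $A/(y-c)^j$ is a nonzero multiple of $\prod(y-c)^{n_c-i_c}$. Its degree therefore lies between $n-i$ and $n-1$. Hence the linear term of (1) induces a matrix in $\mathrm{GL}_i(k)$, and the claim follows from the bound on $E$.

A distance-preserving map of a compact metric space into itself is surjective. So $\Psi_i$ maps each ball of $O^i$ contained in $U_i$ onto a ball of the same radius.

We now construct $C_i\subseteq\Psi_i(U_i)$ inductively. For $g=\Psi_{i-1}(t)\in C_{i-1}$, define $\varphi_i(g)$ by $\Psi_i(t,0)=(g,\varphi_i(g))$. By the claim, $\varphi_i$ is $1$-Lipschitz. Since $e_1,\dots,e_{i-1}\le e_i$, the set $U_i$ contains the ball $(t,0)+\pi^{e_i}O^i$. Hence $\Psi_i(U_i)$ contains every $(g,g_i)$ with $g_i\in\varphi_i(g)+\pi^{e_i}O$. ∎

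### 4.2. Cells of split polynomials

Call a cell *split* if each of its members has distinct roots, all in $O$. Call a type *split* if some split cell has that type. The empty type and $(0)$ are split, and any type $\ge$ a split type is split. Lemma 7 applied to split cells gives a split cell.

**Lemma 8.** *Let $q\ge3$ and $m\ge0$. There is a list of at most $q-1$ split types $e$, of total length $m$, such that the merge of the $e^+$ is at most $(1,2,\dots,m)$.*

*Proof.* **Suppose $q\ge4$.** We use induction on $m$, the case $m=0$ being trivial. By Lemma 7, the statement for any $a$ implies that $(1,\dots,a)$ is split. Write $m-1=a+b$ with $|a-b|\le1$, and take the types $(0)$, $(1,\dots,a)$ and $(1,\dots,b)$. The resulting merge is an initial segment of $(1,2,2,4,4,6,6,\dots)$, as required.

**Suppose $q=3$.** The type $(1,1,1)$ is split, by Lemma 7 applied to three copies of $(0)$. Put
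$$\sigma_m=(0,1,\dots,m-1)\quad(m\ne3),\qquad\sigma_3=(0,1,3).$$
We first prove by induction that every $\sigma_m$ is split. This is clear for $m\le1$.

For $m\ge2$, let $\sigma_m'$ be $\sigma_m$ with its first entry changed to $1$. It suffices to find, for each residue $\rho\in\mathbb F_3$, a split cell of type $\sigma'_m$ on which $g_1\equiv\rho\pmod\pi$. The union of these three cells is then a cell of type $\sigma_m$. The Lipschitz condition holds because points of different cells are at distance $1$ already in the first coordinate.

Applying Lemma 7 with lengths $n_0,n_1,n_2$ gives $g_1\equiv n_2-n_1\pmod\pi$. Permutations of a triple $(r,r,r\pm1)$ give all three residues. The triple $(r,r,r)$ gives $0$, and permutations of $(r-1,r,r+1)$ give $\pm1$. So it suffices to obtain a merge $\le\sigma_m'$ for each triple of lengths $a_1\le a_2\le a_3$ of one of these forms with sum $m$.

All $a_i$ are less than $m$, so we may use the types $\sigma_{a_i}$. For the triple $(1,2,3)$ alone, we use $(1,1,1)$ in place of $\sigma_3$. The triples with $a_1\le1$ give:

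| lengths | merge | $\sigma_m'$ |
|---|---|---|
| $0,1,1$ | $(1,1)$ | $(1,1)$ |
| $1,1,1$ | $(1,1,1)$ | $(1,1,3)$ |
| $0,1,2$ | $(1,1,3)$ | $(1,1,3)$ |
| $1,1,2$ | $(1,1,1,3)$ | $(1,1,2,3)$ |
| $1,2,2$ | $(1,1,1,3,3)$ | $(1,1,2,3,4)$ |
| $1,2,3$ | $(1,1,2,3,3,4)$ | $(1,1,2,3,4,5)$ |

In every other case $a_1\ge2$ and $a_3\le a_2+1$. Each $\sigma_{a_i}^+$ begins with $1,3$ and has $j$th entry at most $2j$. So the merge begins with $(1,1,1,3,3,3)$.

For $7\le i\le m$, put $j=\lfloor(i-1)/2\rfloor$. At least $\sum_l\min(a_l,j)$ entries of the merge are $\le2j$. This sum equals $m$ if $j\ge a_3$, and is at least $2+2j\ge i$ otherwise. So the $i$th entry is at most $2j\le i-1$. This completes the induction.

To prove the lemma for $m\notin\{5,6,7\}$, take $\sigma_{\lfloor m/2\rfloor}$ and $\sigma_{\lceil m/2\rceil}$. The resulting merge is an initial segment of $(1,1,3,3,5,5,\dots)$. For $m=5,6,7$, take $(1,1,1)$ and $\sigma_{m-3}$. The resulting merges are
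$$(1,2,3,3,4),\qquad(1,2,3,3,4,6),\qquad(1,2,3,3,4,5,7).$$
Each is at most $(1,\dots,m)$. ∎

**Proposition 9.** *Let $q\ge3$ and $0\le m\le n$. There is a cell $C$ of type $(1,2,\dots,n)$ such that $\pi^{-n}G(\pi Y)$ is $m$-adapted for every $G\in C$. If $0<m<n$, there is such a cell of type $(1,1,2,\dots,n-1)$.*

*Proof.* Apply Lemma 7, placing split cells with the types of Lemma 8 at nonzero $c$. At $c=0$ place the cell $O^{n-m}$, of type $(0,\dots,0)$. For each resulting $G$, the polynomial $\pi^{-n}G(\pi Y)$ is $G_0(Y)$ times $m$ distinct linear factors with roots of valuation $-1$.

The type obtained is at most the merge of $(1,\dots,m)$ and $(1,\dots,n-m)$. For $j\ge1$, this merge has $\min(m,j)+\min(n-m,j)$ entries $\le j$. That number is at least $\min(n,j)$, and at least $\min(n,j+1)$ if $0<m<n$. ∎

### 4.3. The global construction

Let $d\le sn$ and $d<(q+1)n$. Choose integers $0\le m_u\le n$ for $u\in\mathbb P^1(k)$, with sum $d$ and with $m_u=0$ outside $S$. Some point $w\in\mathbb P^1(k)$ has $m_w<n$.

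At each $u$, take a cell from Proposition 9 with $\pi=\pi_u$ and $m=m_u$. Denote its type by $(e_{u,i})$ and its defining functions by $\varphi_{u,i}$. At $w$, use the type $(1,1,2,\dots,n-1)$ if $m_w>0$.

We choose the coefficients of $F=Y^n+a_1Y^{n-1}+\dots+a_n$ in order. We require that $a_i\in k(x)$ have no poles outside $\mathbb P^1(k)$, and that for every $u\in\mathbb P^1(k)$,
$$a_i\in\pi_u^{-i}\,\varphi_{u,i}(\pi_ua_1,\dots,\pi_u^{i-1}a_{i-1})+\pi_u^{e_{u,i}-i}O_u.\tag{2}$$
Since $e_{u,i}\le i$, these conditions involve only the principal parts of $a_i$. So they can be met by partial fractions, whatever the earlier choices were, and we may then add any constant to $a_i$.

By (2), $\pi_u^nF(y/\pi_u)$ lies in the cell chosen at $u$. Thus $F$ is $m_u$-adapted at every $u$. It remains to make $F$ irreducible.

*Suppose $m_w=0$.* Then (2) forces $a_i\in O_w$. By adding constants at each step, we make $F$ reduce at $w$ to a prescribed monic irreducible polynomial over $k$.

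*Suppose $m_w>0$.* Fix $\xi\in\mathbb F_{q^2}\setminus k$, and add a constant to $a_1$ so that $a_1(\xi)\ne0$. There is a monic irreducible polynomial $f$ of degree $n$ over $\mathbb F_{q^2}$ whose coefficient of $Y^{n-1}$ is $a_1(\xi)$. To see this, rescale a normal basis generator of $\mathbb F_{q^{2n}}/\mathbb F_{q^2}$, which has nonzero trace.

For $i\ge2$ we have $e_{w,i}=i-1$, so we may add any element of $k+k\pi_w^{-1}$ to $a_i$. These functions take every value in $\mathbb F_{q^2}$ at $\xi$. So we can make $F$ reduce to $f$ at $\xi$.

In both cases $F$ is monic and has irreducible reduction at a place of $k(x)$, so it is irreducible. Lemma 4 completes the proof of Theorem 1. ∎

## 5. Proof of Theorem 3

Now $k=\mathbb F_2$, $K=k((T))$, $O=k[[T]]$, and $v$ is the $T$-adic valuation.

### 5.1. Reduction to $S=\{0\}$

Choose $r\in k(x)$ of degree $s$ with a simple zero at each point of $S$. Near $u\in S$, it is a power series in $\pi_u$ over $k$ with nonzero linear term. So it maps the residue class of $u$ in $\mathbb P^1(K)$ bijectively onto $TO$. This accounts for all $s$ preimages of each point of $TO$.

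Hence $r$ gives an $s$-to-one map from the nonconstant elements of $\mathcal T_2(S)$ onto those of $\mathcal T_2(\{0\})$. Moreover $h(r(\alpha))=s\,h(\alpha)$, since $[k(\alpha):k(r(\alpha))]=s$. If $r(\alpha)$ has bidegree $(1,1)$, then $\alpha$ has bidegree $(s,1)$. So it suffices to treat $S=\{0\}$, and we define $\lambda=\liminf_{\mathcal T_2(\{0\})}h$.

We use two standard facts (see [FP, §2.1]). First, $h(\gamma+\gamma')\le h(\gamma)+h(\gamma')$. Second, for nonzero $\gamma\in\mathcal T_2(\{0\})$, the mean of $v$ over the conjugates of $\gamma$ is at most $h(\gamma)$, with equality if $1/\gamma$ is integral over $k[1/T]$. The second fact follows by counting the zeros of $\gamma$ in $k(T,\gamma)$.

### 5.2. Proof of (a)

The functions $\tau_1=T$ and $\tau_2=T/(1+T)$ lie in $\mathcal T_2(\{0\})$ and have bidegree $(1,1)$. Let $\beta$ be any other nonconstant element, with height $h$ and conjugates $\beta_1,\dots,\beta_d\in TO$. Write $\langle f\rangle=\frac1d\sum_i f(\beta_i)$, and put
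$$W(x)=v(x-\tau_1)+v(x-\tau_2).$$
The two facts give
$$\langle v\rangle\le h,\qquad\langle W\rangle\le2h+2.\tag{3}$$

If $v(x)\ge2$, then $W(x)=2$. If $v(x)=1$, then $x$ is congruent modulo $T^3$ to exactly one $\tau\in\{\tau_1,\tau_2\}$, and $W(x)=2+v(x-\tau)\ge5$. So $3v+W\ge8$ on $TO$. By (3), $5h+2\ge8$, that is, $h\ge6/5$. ∎

### 5.3. The lower bound in (b)

Keep the same notation. Grouping the pairs $(\beta_i,\beta_j)$ into Galois orbits and using $h(\beta_i-\beta_j)\le2h$, we get
$$\sum_{i\ne j}v(\beta_i-\beta_j)\le2h\,d(d-1).$$
A *disc of level $j\ge1$* is a coset of $T^jO$ in $TO$. Let $p(B)$ be the proportion of the conjugates lying in the disc $B$. Since $v(x-x')$ is the number of discs containing both $x$ and $x'$, we have for every $J\ge1$
$$\sum_{\operatorname{level}B\le J}p(B)^2=\frac1{d^2}\sum_{i,j}\min\big(J,v(\beta_i-\beta_j)\big)\le2h+\frac Jd.\tag{4}$$

Define a probability measure $\nu$ on $TO$ by spreading the following masses uniformly:

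- $3/13$ on the disc $\{v(x)=2\}$;
- $4/13$ on each of the two discs $\{v(x-\tau_i)=3\}$;
- $1/13$ on each of the two discs $\{v(x-\tau_i)=4\}$.

Put $U(x)=\sum_{B\ni x}\nu(B)$. A disc of level $j$ has mass $O(2^{-j})$, so the sum converges uniformly. Inside one of the five discs above, the proper subdiscs containing $x$ together contribute the mass of that disc once more. Summing level by level gives the following table, where $\tau$ is $\tau_1$ or $\tau_2$.

| region | $13U$ | $v$ | $W$ |
|---|---|---|---|
| $v(x)=2$ | $13+3+3+3=22$ | $2$ | $2$ |
| $v(x)\ge3$ | $13+3=16$ | $\ge3$ | $2$ |
| $v(x-\tau)=3$ | $13+10+5+4+4=36$ | $1$ | $5$ |
| $v(x-\tau)=4$ | $13+10+5+1+1+1=31$ | $1$ | $6$ |
| $v(x-\tau)\ge5$ | $13+10+5+1=29$ | $1$ | $\ge7$ |

These regions cover $TO$. In every row,
$$13U+29v+5W\ge90.\tag{5}$$
The table also gives
$$\sum_B\nu(B)^2=\int U\,d\nu=\frac{3\cdot22+8\cdot36+2\cdot31}{169}=\frac{32}{13}.$$

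Now use $2p(B)\nu(B)\le p(B)^2+\nu(B)^2$ and (4), with $J=\lfloor\sqrt d\rfloor$. We obtain
$$\langle U\rangle\le h+\frac{16}{13}+O(d^{-1/2}).$$
Averaging (5) over the conjugates and using (3) yields
$$90\le(13h+16)+29h+(10h+10)+O(d^{-1/2}).$$
So $h\ge16/13-O(d^{-1/2})$. Only finitely many functions have bounded degree and height, so $\lambda\ge16/13$. ∎

### 5.4. The upper bound in (b)

Put $Y=1/T$. Define a rational function of $y$ by
$$\Phi(y)=y^2+(Y+1)y+(V+Y)(V+Y+1)(V+Y^2+1),\qquad V=\frac1{y^2+y}.$$
The expression $(y^2+y)^3(\Phi(y)-z)$ is a monic polynomial of degree $8$ in $y$ with coefficients in $k[Y,z]$.

**Claim.** *For $z\in YO$, the equation $\Phi(y)=z$ has eight distinct solutions in $K$. Two have valuation $-2$, and six lie in $O$.*

We make three substitutions. Each turns the indicated expression into a power series in $T$ with coefficients in $k[t]$, so Hensel's lemma applies with $t\in O$.

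(i) Put $y=Y^2+Yt$. Then $v(V)=4$, and expanding gives
$$\Phi(y)\equiv Y^2(t^2+t)+Y(t+1)\pmod{T^2}.$$
So $T^2(\Phi-z)\equiv t^2+t\pmod T$. This gives two solutions of valuation $-2$.

For the other solutions, note that each $V\in K$ with $v(V)<0$ comes from two elements of $O$, namely $y=\epsilon+\sum_{j\ge0}V^{-2^j}$ with $\epsilon\in\{0,1\}$.

(ii) Put $V=Y+t$. Then $T^2(\Phi-z)\equiv t^2+t\pmod T$. This gives two solutions for each $\epsilon$.

(iii) Put $V=Y^2+t$. Then $T^4(\Phi-z)\equiv t+1\pmod T$. This gives one solution for each $\epsilon$.

These eight solutions are distinct, which proves the claim.

For $a\in YO$, the equation $z^2+Yz=a$ has two distinct solutions in $YO$, as one sees by putting $z=Yt$. So the $j$th iterate of $z^2+Yz$ has $2^j$ distinct roots, all in $YO$. Hence $YO$ contains infinitely many full Galois orbits $Z$ of elements integral over $k[Y]$.

For each such $Z$, the set $\Phi^{-1}(Z)$ is a union of Galois orbits of elements integral over $k[Y]$. By the claim it lies in $K$, one quarter of its elements have valuation $-2$, and the rest lie in $O$. Choose an orbit in it in which at most one quarter of the elements have valuation $-2$, and let $y$ belong to that orbit.

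Then $\beta=1/(Y+y)$ lies in $\mathcal T_2(\{0\})$. At most one quarter of its conjugates have valuation $2$, and the rest have valuation $1$. Since $1/\beta$ is integral over $k[1/T]$, we get $h(\beta)\le5/4$. Different orbits $Z$ give different $\beta$, because $\Phi(y)\in Z$. Hence $\lambda\le5/4$. ∎

## References

[B] M. Bhargava, *$P$-orderings and polynomial functions on arbitrary subsets of Dedekind rings*, J. Reine Angew. Math. 490 (1997).

[BZ] E. Bombieri and U. Zannier, *A note on heights in certain infinite extensions of $\mathbb Q$*, Rend. Lincei Mat. Appl. 12 (2001), 5–14.

[FP] X. Faber and C. Petsche, *Totally $T$-adic functions of small height*, Rend. Lincei Mat. Appl. 31 (2020), no. 4; arXiv:2003.05205.

[FiP] P. Fili and C. Petsche, *Energy integrals over local fields and global height bounds*, Int. Math. Res. Not., doi:10.1093/imrn/rnt250.

[OSS] B. Orloski, N. Talebizadeh Sardari and A. Smith, *New lower bounds for the Schur–Siegel–Smyth trace problem*, Math. Comp.

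[PS] C. Petsche and E. Stacy, *A dynamical construction of small totally $p$-adic algebraic numbers*, J. Number Theory 202 (2019).

[P] L. Pottmeyer, *Weighted error terms in lower bounds for totally $p$-adic integers*, arXiv:2611.40795.

[R] R. Rumely, *The Fekete–Szegő theorem with local rationality conditions on curves*, arXiv:1203.1213.

[S] C. J. Smyth, *On the measure of totally real algebraic integers*, I, J. Austral. Math. Soc. Ser. A 30 (1980); II, Math. Comp. 37 (1981).

[V] F. Vermeulen, *Curves of fixed gonality with many rational points*, arXiv:2102.00900.
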